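\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}

\title{Many skew lines on surfaces with two double lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even $d\ge6$ we construct a surface of degree $d$ in $\PP^3(\CC)$
that is not ruled by lines and contains $\frac32d^2-8d+10$ pairwise skew lines.
The previously known infinite series have leading term $d^2$.
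Our surfaces are smooth outside two skew double lines, along which their
singularities are ordinary. The lines belong to three linear congruences.
We show that the coefficient $\frac32$ is optimal for three linear congruences
with distinct axes, whatever the singularities of the surface.
\end{abstract}

\section{Introduction}

How many pairwise skew lines can lie on a surface of degree $d$ in $\PP^3(\CC)$?
The answer is $6$ for smooth cubics and $16$ for smooth quartics.
Miyaoka~\cite[\S2.2]{Miyaoka} proved that a smooth surface of degree $d\ge4$
has at most $2d(d-2)$ skew lines. This bound is attained in a few small degrees,
e.g., by the Maschke octic~\cite{Bonnafe}; see also \cite{YZ} for recent
examples in degrees $5$ and~$10$.

In large degree, the known constructions reach only half of Miyaoka's bound.
Rams~\cite{Rams} found smooth surfaces with $d(d-2)+2$ skew lines, and
Boissi\`ere and Sarti~\cite{BS} raised this to $d(d-2)+4$ for odd $d\ge7$.
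The question makes sense for every irreducible surface that is not ruled by
lines. This is the class of surfaces that occurs in incidence
geometry~\cite{Kollar}, and for quartics it is studied in \cite{GR,DR}.
To our knowledge, even in this wider class no infinite series with more than
$(1+o(1))d^2$ skew lines has been found. We show that two double lines are enough
to raise the leading coefficient to~$\frac32$.

A singular line is called an \emph{ordinary double line} if, near each of its
points, the surface is given in suitable analytic coordinates by
$\xi\eta=0$ or by $\xi^2=\zeta\eta^2$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
For every even $d\ge6$ there is an irreducible surface $X\subset\PP^3$ of
degree~$d$, not ruled by lines, whose singular locus consists of two skew
ordinary double lines and which contains
\[
\tfrac12(d-2)(3d-10)=\tfrac32d^2-8d+10
\]
pairwise skew lines. Each of these lines meets two opposite edges of the
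coordinate tetrahedron.
\end{theorem}

These singularities do not affect the leading term of Miyaoka's bound.

\begin{addendum}[see \S\ref{proof.Miyaoka}]\label{ad.Miyaoka}
A surface of degree $d\ge6$ whose singular locus consists of two skew ordinary
double lines contains fewer than $2d^2$ pairwise skew lines.
\end{addendum}

Thus, for this class of surfaces, the asymptotic constant lies between
$\frac32$ and~$2$. A few values are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Numbers of pairwise skew lines}\label{tab}
\[
\begin{array}{cccc}
\hline
d&\text{series of \cite{Rams} (smooth)}&\text{Theorem~\ref{th.main}}&2d^2\\
\hline
20&362&450&800\\
30&842&1120&1800\\
50&2402&3360&5000\\
100&9802&14210&20000\\
\hline
\end{array}
\]
\end{table}

Our second theorem shows that the construction is asymptotically the best of its
kind. A \emph{linear congruence} is the set of all lines meeting two
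fixed skew lines, called its \emph{axes}.

\begin{theorem}[see \S\ref{proof.bound}]\label{th.bound}
Let $X\subset\PP^3$ be an irreducible surface of degree~$d$, with arbitrary
singularities, that is not ruled by lines. Let $\cL$ be a set of pairwise skew
lines on~$X$ contained in a union of $m\ge2$ linear congruences whose $2m$ axes
are distinct. Then
\[
|\cL|\le\tfrac12md^2+2m(m-1)d.
\]
For $m=3$, the leading coefficient is sharp.
\end{theorem}

\begin{addendum}[see \S\ref{proof.tetra}]\label{ad.tetra}
Let $X$ be as in Theorem~\ref{th.bound}, and let $\cL$ be a set of pairwise skew
lines on~$X$, each meeting two opposite edges of a fixed tetrahedron. Then:
\begin{enumerate}
\item[(1)] $|\cL|\le\frac32d^2+4$;
\item[(2)] if $X$ is smooth, then $|\cL|\le d^2+d+4$.
\end{enumerate}
\end{addendum}

By item~(2), the configurations of Theorem~\ref{th.main} cannot lie on smooth
surfaces of the same degree once $d$ is large. We do \emph{not} settle the smooth
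case: whether smooth surfaces can have $(1+\varepsilon)d^2$ skew lines for a fixed
$\varepsilon>0$ and infinitely many~$d$ remains open.

The construction starts from the Fermat surface of even degree. Half of its lines
can be chosen so that they meet one another only on the edges of the coordinate
tetrahedron. We modify the equation so that these points of concurrence spread out
along the edges. For a single congruence, this is how the example of
Rams~\cite{Rams} works. What is new is the choice of half of the lines, which lets
three congruences be used at once. The upper bounds come from the Hodge index
theorem on a resolution. This is a standard tool for counting lines; see,
e.g., \cite{DR}, where it is applied to singular quartics following an idea of
Elkies.

\subsection*{Contents of the paper}
In \S\ref{S.construction} we write down the surfaces, find the lines, and
determine the singularities; this proves Theorem~\ref{th.main} and
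Addendum~\ref{ad.Miyaoka}. In \S\ref{S.bounds} we establish an inequality for two
congruences and deduce Theorem~\ref{th.bound} and Addendum~\ref{ad.tetra}.

\begin{convention}
The ground field is~$\CC$. Two lines are \emph{skew} if they are disjoint
in~$\PP^3$, and not merely on a resolution of the surface. A surface is
\emph{ruled by lines} if it is a union of lines.
\end{convention}

\section{The construction}\label{S.construction}

\subsection{The equation}

Let $d=2n+4$, $n\ge1$, and let $(x:y:z:t)$ be coordinates in~$\PP^3$.
Given four quadrics
\[
B_i=\alpha_i\,xz+\beta_i\,yt,\qquad C_i=\gamma_i\,xt+\delta_i\,yz,\qquad i=1,2,
\]
let $X$ be the surface of degree~$d$ defined by
\begin{equation}\label{eq.f}
f:=x^{2n}B_1C_1+y^{2n}B_2C_2+z^{2n}B_1C_2+t^{2n}B_2C_1=0.
\end{equation}

On the torus $T:=\{xyzt\ne0\}$ consider the characters
\[
u=\frac{xy}{zt},\qquad v=\frac{xz}{yt},\qquad w=\frac{xt}{yz}.
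\]
Since $vw=(x/y)^2$, $uw=(x/z)^2$, and $uv=(x/t)^2$, the map
$(u,v,w)\colon T\to(\CC^*)^3$ is an unramified covering. Introduce six
polynomials in one variable,
\begin{gather*}
U_\pm(u)=u^n\pm1,\\
V_\pm(v)=v^n(\alpha_1v+\beta_1)\pm(\alpha_2v+\beta_2),\qquad
W_\pm(w)=w^n(\gamma_1w+\delta_1)\pm(\gamma_2w+\delta_2).
\end{gather*}
We have $B_i=yt(\alpha_iv+\beta_i)$ and $C_i=yz(\gamma_iw+\delta_i)$, and also
$(z/y)^2=v/u$ and $(t/y)^2=w/u$. Substitution into~\eqref{eq.f} gives
\begin{equation}\label{eq.G}
\frac{2u^nf}{y^{2n+2}zt}=U_+V_+W_++U_-V_-W_-=:G(u,v,w).
\end{equation}

\begin{remark}\label{rem.sym}
The family~\eqref{eq.f} is preserved by the permutations $(z\,t)$ and
$(x\,z)(y\,t)$ of the coordinates, which merely permute the eight coefficients.
The group they generate has order~$8$. It acts transitively on the faces of the
coordinate tetrahedron, on the two edges
\[
\Lambda:=\{z=t=0\},\qquad\Lambda':=\{x=y=0\},
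\]
and on the other four edges.
\end{remark}

\subsection{The choice of the coefficients}

Call two polynomials in one variable \emph{unrelated} if no quotient of two
distinct nonzero roots of the first equals such a quotient for the second.

The polynomial $f$ vanishes to order at least~$2$ along~$\Lambda$. Its part of
degree~$2$ in $z,t$ is $x^{2n}B_1C_1+y^{2n}B_2C_2$. The discriminant of this
quadratic form in $z,t$ is a binary form $\Delta(x,y)$ of degree $4n+4$.
Define $\Delta'(z,t)$ in the same way for~$\Lambda'$.

\begin{lemma}\label{lem.general}
For a general choice of the coefficients in~\eqref{eq.f}:
\begin{enumerate}
\item[(1)] all eight coefficients are nonzero, $B_1,B_2$ are linearly
independent, and so are $C_1,C_2$;
\item[(2)] each of $V_+V_-$ and $W_+W_-$ has $2n+2$ distinct nonzero roots;
\item[(3)] each of the pairs $(V_+,W_-)$, $(W_+,U_-)$, $(U_+,V_-)$ is unrelated;
\item[(4)] $\Delta$ and $\Delta'$ are nonzero and have only simple roots.
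\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that each condition holds on a nonempty Zariski open subset
of~$\CC^8$. This is clear for~(1). Condition~(2) is open, and it holds for
\begin{equation}\label{eq.special}
V_\pm=v^{n+1}\pm1,\qquad W_\pm=w^{n+1}\pm1.
\end{equation}

For each pair in~(3), consider the condition that both polynomials have the
maximal number of distinct nonzero roots and are unrelated. It is Zariski open.
For $(W_+,U_-)$ and $(U_+,V_-)$ it is satisfied by~\eqref{eq.special}, since
$1$ is the only common root of unity of degrees $n$ and $n+1$. For $(V_+,W_-)$ take
\[
V_+=v^{n+1}+1,\qquad W_-=w^n(w-2)-(w-2).
\]
A quotient of two distinct roots of this $W_-$ is a nontrivial $n$-th root of unity
or has absolute value other than~$1$. In either case it is not an $(n+1)$-st root
of unity.

Condition~(4) is open as well, and by Remark~\ref{rem.sym} it is enough to
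treat~$\Delta$. For $B_1=xz$, $B_2=yt$, $C_1=xt+yz$, $C_2=2xt+yz$, the quadratic
form is
\[
x^{2n+1}y\,z^2+(x^{2n+2}+y^{2n+2})\,zt+2xy^{2n+1}\,t^2.
\]
Its discriminant $x^{4n+4}-6x^{2n+2}y^{2n+2}+y^{4n+4}$ has only simple roots.
\end{proof}

From now on the coefficients are as in Lemma~\ref{lem.general}. They can be taken
rational.

\subsection{The lines}

For $a,b\in\CC^*$ consider the lines
\[
\begin{array}{lll}
L_1(a,b)=\{x=ay,\ z=bt\},&\text{on which}&v=ab,\ w=a/b,\\[2pt]
L_2(a,b)=\{x=az,\ y=bt\},&\text{on which}&u=ab,\ w=a/b,\\[2pt]
L_3(a,b)=\{x=at,\ y=bz\},&\text{on which}&u=ab,\ v=a/b.
\end{array}
\]
The line $L_i(a,b)$ has exactly two points outside~$T$. They are not vertices of
the tetrahedron, and they lie on a pair of opposite edges. The three values
of~$i$ correspond to the three such pairs. Put
\begin{align*}
\cL_1&:=\{L_1(a,b)\mid V_+(v)=W_-(w)=0\},\\
\cL_2&:=\{L_2(a,b)\mid W_+(w)=U_-(u)=0\},\\
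\cL_3&:=\{L_3(a,b)\mid U_+(u)=V_-(v)=0\}.
\end{align*}

\begin{lemma}\label{lem.lines}
The set $\cL_1\cup\cL_2\cup\cL_3$ consists of $2(n+1)(3n+1)$ pairwise skew lines
on~$X$.
\end{lemma}

\begin{proof}
On each of these lines both summands in~\eqref{eq.G} vanish, so the line lies
on~$X$. The map $(a,b)\mapsto(ab,a/b)$ is a double covering of~$(\CC^*)^2$.
Hence, by Lemma~\ref{lem.general}(2),
\[
|\cL_1|=2(n+1)^2,\qquad|\cL_2|=|\cL_3|=2n(n+1).
\]

Two lines from different sets can meet only in~$T$. At a common point of lines
from $\cL_1$ and~$\cL_2$ we would have $W_+=W_-=0$, contrary to
Lemma~\ref{lem.general}(2). In the other two cases we would have $V_+=V_-=0$ or
$U_+=U_-=0$, which is equally impossible.

Two lines $L_i(a,b)$ and $L_i(a',b')$ meet only if $a=a'$ or $b=b'$. Suppose that
two lines of~$\cL_1$ meet, and let $(v,w)$ and $(v',w')$ be the values of the
characters on them. If $a=a'$, then $v/v'=w'/w$; if $b=b'$, then $v/v'=w/w'$.
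As $V_+$ and $W_-$ are unrelated, in both cases $v=v'$, that is, $ab=a'b'$.
Therefore $(a,b)=(a',b')$ and the lines coincide. The same argument applies to
$\cL_2$ and $\cL_3$, using the other two pairs in Lemma~\ref{lem.general}(3).
\end{proof}

\begin{example}
The mechanism is easiest to see in a degenerate member of the family,
\[
x^{d-3}yz^2+y^{d-3}xt^2+z^{d-3}x^2t+t^{d-3}y^2z=0.
\]
Here $V_\pm=v^{n+1}\pm1$ and $W_\pm=w(w^{n-1}\pm1)$. If $n$ is even, the exponents
$n-1$, $n$, $n+1$ are pairwise coprime, and the proof above gives
$6n^2-2=\frac32(d-4)^2-2$ skew lines. This surface has triple lines, and we make no
further use of it.
\end{example}

\subsection{The singularities}

\begin{lemma}\label{lem.sing}
The surface $X$ is smooth outside $\Lambda\cup\Lambda'$, and $\Lambda$, $\Lambda'$
are ordinary double lines.
\end{lemma}

\begin{proof}
We go through the strata of the tetrahedron. Conditions (1) and~(4) of
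Lemma~\ref{lem.general} are invariant under the group in Remark~\ref{rem.sym}, and
only these are used outside~$T$. Hence we need to treat but one face and two
edges. Note that all four vertices lie on $\Lambda\cup\Lambda'$.

\emph{The torus.} Put $P=V_+W_+$ and $Q=V_-W_-$, so that $G=u^n(P+Q)+(P-Q)$.
At a singular point $G=\partial_uG=0$, whence $P=Q=0$. By
Lemma~\ref{lem.general}(2), either $V_+=W_-=0$ or $V_-=W_+=0$. In the first case,
\[
\partial_vG=U_+V_+'W_+,\qquad\partial_wG=U_-V_-W_-'.
\]
By Lemma~\ref{lem.general}(2) again, none of $V_+'$, $W_+$, $V_-$, $W_-'$ vanishes
at the point. Since $U_+$ and $U_-$ have no common root, one of the two
derivatives is nonzero. The second case is symmetric. Thus, $X\cap T$ is smooth.

\emph{The face $x=0$, $yzt\ne0$.} We have
\[
f|_{x=0}=y^2zt\,(\beta_2\delta_2y^{2n}+\beta_1\delta_2z^{2n}+\beta_2\delta_1t^{2n}).
\]
This plane section is smooth where $yzt\ne0$, and hence so is~$X$.

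\emph{The edge $x=z=0$, $yt\ne0$.} The part of $f$ linear in $x,z$ is
\[
\beta_2yt\bigl[\,t(\gamma_2y^{2n}+\gamma_1t^{2n})\,x
+y(\delta_2y^{2n}+\delta_1t^{2n})\,z\,\bigr].
\]
Since $\gamma_1\delta_2\ne\gamma_2\delta_1$, the coefficients of $x$ and~$z$ do not
vanish simultaneously.

\emph{The edge $\Lambda$.} Near a point $p\in\Lambda$ write $f=az^2+2bzt+ct^2$ with
$a,b,c$ holomorphic, and let $\zeta=b^2-ac$. The restriction of $\zeta$
to~$\Lambda$ is $\Delta/4$. If $\zeta(p)\ne0$, then $X$ is a union of two smooth
transversal sheets near~$p$. Otherwise $\zeta|_\Lambda$ has a simple zero at~$p$.
Then $a,b,c$ do not all vanish at~$p$, and after a linear change of $z,t$ we can
assume $a(p)\ne0$. Now $\xi=az+bt$, $\eta=t$, and $\zeta$ are local coordinates,
and $af=\xi^2-\zeta\eta^2$.
\end{proof}

The next lemma does not depend on the equation~\eqref{eq.f}.

\begin{lemma}\label{lem.invariants}
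Let $X$ be a surface of degree $d\ge6$ whose singular locus consists of two skew
ordinary double lines. Then $X$ is irreducible and is not ruled by lines. Its
normalization $S$ is smooth, $K_S$ is nef, and
\[
3c_2(S)-K_S^2=2d(d-1)^2-32d+56.
\]
\end{lemma}

\begin{proof}
If $X$ were a union of surfaces of degrees $d_1$ and~$d_2$, they would meet only
along the double lines, and generically transversally. This gives $d_1d_2\le2$,
which is impossible for $d\ge6$.

The local equations show that the proper transform of $X$ in the blow-up of $\PP^3$
along the two lines is smooth and finite over~$X$; hence it is~$S$. Let $h$ be the
hyperplane class on~$S$, and $E$ the restriction of the exceptional divisor. By
adjunction,
\begin{equation}\label{eq.K}
K_S=(d-4)h-E=(d-6)h+F+F',
\end{equation}
where $F,F'$ are the base point free pencils cut by the planes through the two
lines. Thus $K_S$ is nef and effective, and $X$ is not ruled by lines.

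We have $h^2=d$, $h\cdot F=h\cdot F'=d-2$, $F^2=F'^2=0$, and $F\cdot F'=d-4$.
Hence
\[
K_S^2=d(d-4)^2-10(d-4).
\]
If $\mathcal I$ is the ideal sheaf of the two lines, the adjunction sequence on
the blow-up gives
\[
\chi(\mathcal O_S)=1+\chi(\mathcal I(d-4))=1+\tbinom{d-1}3-2(d-3).
\]
It remains to use Noether's formula in the form $3c_2-K^2=36\chi-4K^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Take the surface~\eqref{eq.f} with $n=(d-4)/2$ and general coefficients. Its
singularities are given by Lemma~\ref{lem.sing}, and by Lemma~\ref{lem.invariants}
it is irreducible and not ruled by lines. By Lemma~\ref{lem.lines}, it contains
$2(n+1)(3n+1)=\frac12(d-2)(3d-10)$ pairwise skew lines of the required kind.
\qed

\subsection{Proof of Addendum~\ref{ad.Miyaoka}}\label{proof.Miyaoka}
We follow Miyaoka's argument for smooth surfaces. By \cite[\S2.1]{Miyaoka}, if $S$
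is a smooth projective surface with $K_S$ nef, then pairwise disjoint smooth
rational curves on~$S$ of self-intersection $-s_j\le-2$ satisfy
\[
\sum_j\frac{(s_j+1)^2}{s_j}\le3c_2(S)-K_S^2.
\]
Let $L\subset S$ be the proper transform of a line other than the double ones.
Then $E\cdot L\le2$, and \eqref{eq.K} gives $s:=-L^2=d-2-E\cdot L\ge d-4\ge2$.
Hence $(s+1)^2/s>d-2$. By Lemma~\ref{lem.invariants},
\[
3c_2(S)-K_S^2=(d-2)(2d^2-30)-4.
\]
Thus a set of skew lines contains fewer than $2d^2-30$ such lines, and at most two
others.
\qed

\section{Bounds via the Hodge index theorem}\label{S.bounds}

In this section $X\subset\PP^3$ is an irreducible surface of degree~$d$ that is not
ruled by lines; in particular, $d\ge3$. For a line $A\subset\PP^3$, let $\mu(A)$ be
the multiplicity of $X$ at a general point of~$A$, so that $\mu(A)=0$ if
$A\not\subset X$.

\subsection{The intersection numbers}\label{s.numbers}

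Fix two linear congruences, with axes $A_1,A_1'$ and $A_2,A_2'$. For $i=1,2$ let
$\cL_i$ be a set of lines on~$X$ that belong to the $i$-th congruence. We assume
that
\begin{equation}\label{eq.assume}
\begin{gathered}
\text{the lines in $\cL_1\cup\cL_2$ are pairwise skew, and}\\
\text{no line in $\cL_i$ meets an axis of the other congruence.}
\end{gathered}
\end{equation}
The lines may lie in the singular locus of~$X$. Put
\[
N_i:=|\cL_i|,\qquad\mu_i:=\mu(A_i)+\mu(A_i'),\qquad e_i:=d-\mu_i.
\]

The pencils of planes through $A_i$ and $A_i'$ define a rational map
$p_i\colon X\dashrightarrow\PP^1\times\PP^1$. The points of the target parametrize
the lines of the congruence. This map is dominant of degree~$e_i$, and
$e_i\ge1$. Indeed, choose coordinates so that $A_i=\{x=y=0\}$ and
$A_i'=\{z=t=0\}$. The equation of~$X$ is a sum of forms $f_j$ of degree $j$ in
$x,y$, and the least and greatest $j$ that occur are $\mu(A_i)$ and
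$d-\mu(A_i')$. On a general line $\{(sx:sy:z:t)\}$ of the congruence the equation
becomes $\sum_jf_js^j=0$, which has $e_i$ nonzero roots. If $e_i=0$, the equation
is bihomogeneous and $X$ is ruled by lines.

Choose a resolution $\pi\colon S\to X$ such that, for $i=1,2$, the map $p_i$ lifts
to a morphism from~$S$ to the blow-up of $\PP^1\times\PP^1$ at the points
representing~$\cL_i$. Let $h$ be the hyperplane class on~$S$, so that $h^2=d$.

For each axis~$A$, let $F_A$ be the class of a fibre of the morphism $S\to\PP^1$
given by the planes through~$A$. It is nef, and $h-F_A$ is the class of an
effective divisor supported over~$A$. We have
\begin{equation}\label{eq.F}
F_A^2=0,\qquad h\cdot F_A=d-\mu(A),\qquad F_{A_i}\cdot F_{A_i'}=e_i.
\end{equation}
Put $E_i:=(h-F_{A_i})+(h-F_{A_i'})$.

\begin{lemma}\label{lem.E}
One has $h\cdot E_i=\mu_i$, $E_i^2=-2e_i$, and $E_1\cdot E_2\le\mu_1+\mu_2$.
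\end{lemma}

\begin{proof}
The two equalities follow from~\eqref{eq.F}. Let $A,B$ be any two axes. Since $F_A$
is nef and $h-F_B$ is effective,
\[
(h-F_A)\cdot(h-F_B)\le h\cdot(h-F_B)=\mu(B).
\]
By symmetry, the left hand side is also at most $\mu(A)$, hence at most
$\frac12(\mu(A)+\mu(B))$. Sum over $A\in\{A_1,A_1'\}$ and $B\in\{A_2,A_2'\}$.
\end{proof}

\begin{lemma}\label{lem.D}
There are $\QQ$-divisors $D_1,D_2$ on~$S$ such that, for $\{i,j\}=\{1,2\}$,
\[
h\cdot D_i=N_i,\quad D_i^2\ge-e_iN_i,\quad E_i\cdot D_i=2N_i,\quad
E_j\cdot D_i=D_j\cdot D_i=0.
\]
\end{lemma}

\begin{proof}
For $L\in\cL_i$, let $D_L$ be the pull-back to~$S$ of the exceptional curve over
the point $[L]\in\PP^1\times\PP^1$. It is effective, and by the projection formula
\[
D_L^2=-e_i,\qquad D_L\cdot F_{A_i}=D_L\cdot F_{A_i'}=0.
\]
For every $s\in S$, the point $\pi(s)$ lies in both planes determined by
$p_i(s)$, since this is a closed condition that holds generically. Hence the
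support of $D_L$ lies over~$L$. On the other hand, $S$ contains an irreducible
curve mapped onto~$L$. This curve is contracted by~$p_i$ to~$[L]$, so it is a
component of~$D_L$. Thus $m_L:=h\cdot D_L\ge1$.

We have $E_i\cdot D_L=2m_L$. By~\eqref{eq.assume}, the supports of the divisors
$D_L$ are pairwise disjoint, and for $L\in\cL_i$ the support of $D_L$ is disjoint
from that of~$E_j$. Therefore $D_i:=\sum_{L\in\cL_i}D_L/m_L$ has the required
properties.
\end{proof}

\subsection{Two congruences}

\begin{proposition}\label{prop.two}
Under the assumptions of \S\ref{s.numbers}, one has
\[
(d+\mu_1)N_1+(d+\mu_2)N_2\le d^3.
\]
In particular, $N_1+N_2\le d^2$.
\end{proposition}

\begin{proof}
Put
\[
N:=N_1+N_2,\qquad\sigma:=\mu_1N_1+\mu_2N_2,\qquad\nu:=\mu_1N_1-\mu_2N_2.
\]
We can assume $N>0$, so that $dN-\sigma=e_1N_1+e_2N_2>0$. Consider the class
\[
Z:=d(D_1-D_2)+N_1E_1-N_2E_2.
\]
By Lemmas~\ref{lem.E} and~\ref{lem.D}, we have $Z\cdot h=d(N_1-N_2)+\nu$ and
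\begin{align*}
Z^2&\ge-d^2(dN-\sigma)+4d(N_1^2+N_2^2)-2e_1N_1^2-2e_2N_2^2-2(\mu_1+\mu_2)N_1N_2\\
&=-d^2(dN-\sigma)+2d(N_1^2+N_2^2)+2(N_1-N_2)\nu.
\end{align*}
The Hodge index theorem gives $dZ^2\le(Z\cdot h)^2$. The terms linear in~$\nu$
cancel, and $2(N_1^2+N_2^2)-(N_1-N_2)^2=N^2$. Hence
\[
d^2N^2-\nu^2\le d^3(dN-\sigma).
\]
Since $|\nu|\le\sigma$, the left hand side is at least $(dN-\sigma)(dN+\sigma)$.
Dividing by $dN-\sigma$, we obtain $dN+\sigma\le d^3$, as stated.
\end{proof}

\subsection{Proof of Theorem~\ref{th.bound}}\label{proof.bound}
Let $A,A'$ be the axes of one of the congruences, and let $B$ be any other axis.
We claim that at most $d$ lines of~$\cL$ meet $A$, $A'$, and~$B$.

If the three axes are pairwise skew, the lines meeting them form one ruling of a
smooth quadric. This quadric differs from~$X$ and so cuts on it a curve of bidegree
$(d,d)$, which contains at most $d$ lines of a ruling. If, say, $B$ meets~$A$, then
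a line meeting both passes through the point $A\cap B$ or lies in the plane spanned
by $A$ and~$B$. There are at most two pairwise skew such lines. This proves the
claim.

Thus, after discarding at most $m(2m-2)d$ lines, each remaining line meets the two
axes of its own congruence and no other axis. Let $N_1,\ldots,N_m$ be the numbers
of remaining lines in the $m$ congruences. By Proposition~\ref{prop.two},
$N_i+N_j\le d^2$ for all $i\ne j$. Summing over all pairs, we get
$\sum N_i\le\frac12md^2$. The sharpness for $m=3$ follows from
Theorem~\ref{th.main}.
\qed

\subsection{Proof of Addendum~\ref{ad.tetra}}\label{proof.tetra}
If a line meets two opposite edges at points other than vertices, then all its
other points lie outside the faces, so it meets no other edge. If it passes through
a vertex, it lies in a face. Each face contains at most one line of~$\cL$. After
discarding these at most four lines, we are left with three sets of lines, one for
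each pair of opposite edges, and any two of them satisfy~\eqref{eq.assume}. By
Proposition~\ref{prop.two}, their cardinalities satisfy $N_i+N_j\le d^2$ for
$i\ne j$. This gives~(1).

A smooth surface cannot contain the three edges through a vertex, as they are not
coplanar. Hence, if $X$ is smooth, some edge meets $X$ in at most $d$ points, and
at most $d$ lines of~$\cL$ meet this edge. Thus, say, $N_3\le d$, and
$|\cL|\le N_1+N_2+N_3+4\le d^2+d+4$.
\qed

\begin{thebibliography}{9}

\bibitem{BS}
S.~Boissi\`ere and A.~Sarti,
\emph{Counting lines on surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 39--52.

\bibitem{Bonnafe}
C.~Bonnaf\'e,
\emph{The Maschke octic contains 96 pairwise disjoint lines},
arXiv:2601.00033.

\bibitem{DR}
A.~Degtyarev and S.~Rams,
\emph{On large configurations of lines on quartic surfaces},
arXiv preprint, 2025.

\bibitem{GR}
V.~Gonz\'alez-Alonso and S.~Rams,
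\emph{Counting lines on quartic surfaces},
Taiwanese J. Math. \textbf{20} (2016), 769--785.

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Szemer\'edi--Trotter-type theorems in dimension 3},
Adv. Math. \textbf{271} (2015), 30--61.

\bibitem{Miyaoka}
Y.~Miyaoka,
\emph{The maximal number of quotient singularities on surfaces with given
numerical invariants},
Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{Rams}
S.~Rams,
\emph{Projective surfaces with many skew lines},
Proc. Amer. Math. Soc. \textbf{133} (2005), 11--13.

\bibitem{YZ}
X.~Yu and Z.~Zhu,
\emph{A smooth quintic surface with 85 lines and Picard number 43},
arXiv:2609.26862.

\end{thebibliography}

\end{document}
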